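\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sim}{\mathbb{L}}
\newcommand{\Til}{\mathbb{T}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\Dist}{Dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Jantzen's question and Donkin's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected semisimple algebraic group in characteristic $p>0$. We show that if Jantzen's question on good $p$-filtrations has a positive answer for $G$, or merely for an explicit finite set of induced modules, then Donkin's tilting module conjecture and the Humphreys--Verma conjecture hold for $G$. There is no restriction on $p$. It follows that one half of Donkin's filtration conjecture implies the other half, and that Jantzen's question has a negative answer for every group for which the tilting module conjecture fails.
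\end{abstract}

\maketitle

\section{Introduction}

\subsection{Projective modules for Frobenius kernels}
\label{ss:intro-proj}

Let $G$ be a simply connected semisimple algebraic group over an algebraically closed field $\bk$ of characteristic $p>0$. To a dominant weight $\lambda$ are attached a simple module $\Sim(\lambda)$, a Weyl module $\Delta(\lambda)$, an induced module $\nabla(\lambda)$ and an indecomposable tilting module $\Til(\lambda)$. Fix $r \geq 1$, write $G_r$ for the $r$-th Frobenius kernel of $G$, and let $\bX_r$ be the set of $p^r$-restricted dominant weights. For $\lambda \in \bX_r$ the module $\Sim(\lambda)$ is simple over $G_r$, and we call $Q(\lambda)$ its projective cover as a $G_r$-module.

The \emph{Humphreys--Verma conjecture}, which goes back to~\cite{hv}, asserts that the action of $G_r$ on $Q(\lambda)$ extends to $G$. Donkin's \emph{tilting module conjecture}~\cite{donkin} names the extension. With $\rho$ the sum of the fundamental weights and $w_0$ the longest element of the Weyl group, put
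\[
 \hat\lambda := 2(p^r-1)\rho + w_0\lambda.
\]
The conjecture says that for all $\lambda \in \bX_r$ we have
\begin{equation}
\label{eqn:TMC}
 \Til(\hat\lambda)_{|G_r} \cong Q(\lambda).
\end{equation}
This is true for $p \geq 2h-2$, where $h$ is the Coxeter number~\cite{jantzen-darst, donkin}, and Bendel--Nakano--Pillen--Sobaje have lowered this bound to $2h-4$, see~\cite{bnps3}. The same authors found counterexamples in small characteristic~\cite{bnps0,bnps2}. So~\eqref{eqn:TMC} is a property which a given group may or may not have, and one would like to know what it depends on.

\subsection{Jantzen's question}
\label{ss:intro-jantzen}

A \emph{good $(p,r)$-filtration} of a $G$-module is a finite filtration whose subquotients have the form
\[
 \Sim(\mu) \otimes \nabla(\nu)^{(r)} \qquad \text{with $\mu \in \bX_r$ and $\nu$ dominant,}
\]
where $(-)^{(r)}$ is the $r$-th Frobenius twist. In~\cite{jantzen-darst} Jantzen asked whether every induced module has such a filtration. The answer is positive when $p \geq (h-2)h$, by a theorem of Andersen~\cite{andersen}. It is also positive when $p \geq 2h-2$ and Lusztig's character formula holds, by a theorem of Parshall--Scott~\cite{ps}. It is negative in some cases where $p$ is small~\cite{bnps0,bnps2}.

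Let $\St = \Sim((p^r-1)\rho)$ be the Steinberg module. Donkin's \emph{filtration conjecture} consists of two assertions about finite-dimensional $G$-modules $M$:
\begin{itemize}
 \item[(D1)] if $M$ has a good $(p,r)$-filtration, then $\St \otimes M$ has a good filtration;
 \item[(D2)] if $\St \otimes M$ has a good filtration, then $M$ has a good $(p,r)$-filtration.
\end{itemize}
Assertion (D1) amounts to saying that $\St \otimes \Sim(\lambda)$ is tilting for all $\lambda \in \bX_r$. Assertion (D2) contains a positive answer to Jantzen's question.

The links between these problems have been investigated in a series of papers. Kildetoft--Nakano~\cite{kn} deduced (D1) from the tilting module conjecture. Sobaje~\cite{sobaje} showed that (D1) and (D2) together imply the tilting module conjecture. This was refined in~\cite[\S 4]{bnps1} to the following criterion, see~\cite[Theorem~3.1.1]{bnps4}. The tilting module conjecture holds for $G$ provided that, for all $\mu \in \bX_r$,
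\begin{itemize}
 \item[(a)] $\St \otimes \Sim(\mu)$ is tilting, and
 \item[(b)] $\nabla(\hat\mu)$ has a good $(p,r)$-filtration.
\end{itemize}
Most recently, it is proved in~\cite[Theorem~4.3.1]{bnps4} that if Jantzen's question has a positive answer for $G$, then the Humphreys--Verma conjecture and the tilting module conjecture are equivalent for $G$.

Each of these routes to the tilting module conjecture needs a second hypothesis besides the filtrations of induced modules, either (D1) or the Humphreys--Verma conjecture. They leave open whether a positive answer to Jantzen's question implies any of these three statements on its own. We will show that it implies all of them.

\subsection{Statement}
\label{ss:intro-statement}

For $\lambda,\mu \in \bX_r$ we write $\mu \prec \lambda$ if $\mu \neq \lambda$ and $\hat\mu + p^r\eta \leq \hat\lambda$ for some dominant weight $\eta$.

\begin{thm}
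\label{thm:main-intro}
Let $\lambda \in \bX_r$. Suppose that, for every $\mu \prec \lambda$, at least one of the modules $\nabla(\hat\mu)$ and $\Til(\hat\mu)$ has a good $(p,r)$-filtration. Then
\[
 \Til(\hat\lambda)_{|G_r} \cong Q(\lambda).
\]
\end{thm}

In particular, condition (a) can be deleted from the criterion above. The theorem has the following consequences.

\begin{cor}
\label{cor:positive}
\leavevmode
\begin{enumerate}
 \item
 \label{it:pos-1}
 If $\nabla(\hat\mu)$ has a good $(p,r)$-filtration for every $\mu \in \bX_r$, then the tilting module conjecture, the Humphreys--Verma conjecture and {\rm (D1)} hold for $G$.
 \item
 \label{it:pos-2}
 If Jantzen's question has a positive answer for $G$, then every $Q(\lambda)$ extends to a $G$-module, and this $G$-module is unique up to isomorphism.
 \item
 \label{it:pos-3}
 If {\rm (D2)} holds for $G$, then so do {\rm (D1)} and the tilting module conjecture.
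\end{enumerate}
\end{cor}

\begin{cor}
\label{cor:negative}
Suppose that the tilting module conjecture fails for $G$ with $r=1$. Then for every $r \geq 1$ there is a weight $\mu \in \bX_r$ such that $\Til(\hat\mu)_{|G_r} \cong Q(\mu)$, and such that neither $\nabla(\hat\mu)$ nor $\Til(\hat\mu)$ has a good $(p,r)$-filtration.
\end{cor}

By~\cite{bnps2} (see also~\cite[Theorem~3.2.1]{bnps4}), Corollary~\ref{cor:negative} applies when $p=2$ and $G$ has type $\mathbf{B}_n$ ($n \geq 3$), $\mathbf{D}_n$ ($n \geq 4$), $\mathbf{E}_6$, $\mathbf{E}_7$, $\mathbf{E}_8$, $\mathbf{F}_4$ or $\mathbf{G}_2$, and when $p=3$ and $G$ has type $\mathbf{C}_n$ ($n \geq 3$) or $\mathbf{F}_4$. The negative answers to Jantzen's question in~\cite{bnps0,bnps2} concern groups in this list, and rest on explicit calculations. The corollary shows that a negative answer must accompany every failure of~\eqref{eqn:TMC}.

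\begin{rmk}
\leavevmode
\begin{enumerate}
 \item
 We do not prove the converse implication, from the tilting module conjecture to Jantzen's question. In particular, we do not decide whether the condition $p \geq 2h-2$ is enough for a positive answer.
 \item
 The Humphreys--Verma conjecture is strictly weaker than the tilting module conjecture: in type $\mathbf{G}_2$ with $p=2$ the former holds~\cite{dg} and the latter does not~\cite{bnps0}.
\end{enumerate}
\end{rmk}

\subsection{Outline of the proof of Theorem~\ref{thm:main-intro}}

The multiplicity of $Q(\mu)$ in $\Til(\hat\lambda)$ is the dimension of the $G$-module
\[
 H_{\lambda,\mu} := \Hom_{G_r} \bigl( \Til(\hat\lambda), \Sim(\mu) \bigr)^{(-r)},
\]
so we must prove that $H_{\lambda,\mu}=0$ for $\mu \neq \lambda$. The role of condition (a) in the known criterion is to guarantee that such modules have good filtrations. Once this is known, a splitting argument promotes summands over $G_r$ to summands over $G$. Our version of this last step follows the strategy of~\cite{sobaje}, \cite[\S 4]{bnps1} and~\cite[Proposition~5.3.1]{bnps4}.

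The new step is to obtain these good filtrations without (a). We keep $\lambda$ fixed, and look at the largest good filtration dimension $d$ among the modules $H_{\lambda,\mu}$. If $\mu \neq \lambda$ and $H_{\lambda,\mu} \neq 0$ then $\mu \prec \lambda$, so by induction $\nabla(\hat\mu)$ has simple head over $G_r$. This forces $\Sim(\mu)$ to be the \emph{top} layer of any good $(p,r)$-filtration of $\nabla(\hat\mu)$. Hence $H_{\lambda,\mu}$ is the quotient of a module with a good filtration by a submodule of good filtration dimension at most $d$. If $d>0$, such a quotient has good filtration dimension at most $d-1$. Therefore $d=0$.

\section{Good filtrations and Frobenius kernels}
\label{sec:prelim}

\subsection{Notation}

We use the conventions of~\cite{jantzen}. We fix a split $\mathbb{F}_p$-form of $G$, with a split maximal torus $T$, and we denote by $\bX$ the weight lattice and by $\bX^+$ the set of dominant weights. We set $q:=p^r$. All modules are finite-dimensional. If $G_r$ acts trivially on a $G$-module $M$, then $M^{(-r)}$ is the $G$-module whose $r$-th twist is $M$.

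For $\lambda \in \bX$ let $\height(\lambda)$ be the pairing of $\lambda$ with the sum of the positive coroots. This integer is positive if $\lambda$ is dominant and nonzero, and $\lambda<\mu$ implies $\height(\lambda)<\height(\mu)$.

We write $M \mapsto {}^\tau M$ for the duality of~\cite[\S II.2.12]{jantzen}. It is exact and contravariant, and it commutes with tensor products, linear duals and Frobenius twists. It exchanges $\Delta(\lambda)$ and $\nabla(\lambda)$, and fixes simple modules and tilting modules up to isomorphism. It is also defined on $G_r$-modules, compatibly with restriction.

\subsection{Good filtration dimension}
\label{ss:gfd}

Recall that a good filtration (resp.~Weyl filtration) is one whose subquotients are induced modules (resp.~Weyl modules). We need two classical facts.
\begin{itemize}
 \item A module $M$ has a good filtration if and only if $\Ext^1_G(\Delta(\nu),M)=0$ for all $\nu \in \bX^+$, and in this case $\Ext^i_G(\Delta(\nu),M)=0$ for all $i>0$ and all $\nu$. See~\cite[Proposition~II.4.16]{jantzen}.
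 \item A tensor product of modules with good filtrations has a good filtration. See~\cite{mathieu} or~\cite[Proposition~II.4.21]{jantzen}.
\end{itemize}
The dual statements hold for Weyl filtrations.

Following Friedlander--Parshall~\cite{fp}, we define the \emph{good filtration dimension} $\gfd(M)$ as the least integer $d \geq 0$ such that
\[
 \Ext^i_G(\Delta(\nu),M)=0 \qquad \text{for all $i>d$ and $\nu \in \bX^+$.}
\]
Thus $\gfd(M)=0$ exactly when $M$ has a good filtration. (This includes the case $M=0$.) The following properties are standard.

\begin{lem}
\label{lem:gfd}
Let $0 \to M' \to M \to M'' \to 0$ be an exact sequence of $G$-modules.
\begin{enumerate}
 \item
 \label{it:gfd-ext}
 We have $\gfd(M) \leq \max(\gfd(M'),\gfd(M''))$.
 \item
 \label{it:gfd-finite}
 The number $\gfd(M)$ is finite.
 \item
 \label{it:gfd-tensor}
 For $\eta \in \bX^+$ we have $\gfd(M \otimes \nabla(\eta)) \leq \gfd(M)$.
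 \item
 \label{it:gfd-quotient}
 If $M$ has a good filtration, then $\gfd(M'') \leq \max(0,\gfd(M')-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The long exact sequence of $\Ext$-groups gives~\eqref{it:gfd-ext}. When $M$ has a good filtration it also gives isomorphisms
\begin{equation}
\label{eqn:shift}
 \Ext^i_G(\Delta(\nu),M'') \cong \Ext^{i+1}_G(\Delta(\nu),M') \qquad (i \geq 1),
\end{equation}
whence~\eqref{it:gfd-quotient}. By~\eqref{it:gfd-ext}, it is enough to check~\eqref{it:gfd-finite} for simple modules $\Sim(\lambda)$. This follows by induction on $\height(\lambda)$, applying~\eqref{eqn:shift} to the inclusion $\Sim(\lambda) \subset \nabla(\lambda)$. Finally we have
\[
 \Ext^i_G(\Delta(\nu), M \otimes \nabla(\eta)) \cong \Ext^i_G(\Delta(\nu) \otimes \nabla(\eta)^*, M),
\]
and $\Delta(\nu) \otimes \nabla(\eta)^*$ has a Weyl filtration. This proves~\eqref{it:gfd-tensor}.
\end{proof}

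\subsection{Projective modules}
\label{ss:projective}

The simple $G_r$-modules are the $\Sim(\mu)$ with $\mu \in \bX_r$, and $Q(\mu)$ is both the projective cover and the injective hull of $\Sim(\mu)$. A $G_rT$-module which is projective over $G_r$ is projective over $G_rT$. The indecomposable projective $G_rT$-modules are the modules
\[
 \hQ(\mu) \otimes \bk_{q\eta} \qquad (\mu \in \bX_r, \ \eta \in \bX),
\]
where $\hQ(\mu)$ is the projective cover of $\Sim(\mu)$ over $G_rT$. The restriction of $\hQ(\mu)$ to $G_r$ is $Q(\mu)$. The weight $\hat\mu$ occurs in $\hQ(\mu)$, and every weight of $\hQ(\mu)$ is $\leq \hat\mu$. For these facts, see~\cite[\S II.9.4 and \S\S II.11.3--II.11.6]{jantzen}.

The Steinberg module is self-dual, tilting, and projective over $G_r$, and for $\nu \in \bX^+$ we have
\begin{equation}
\label{eqn:steinberg}
 \St \otimes \nabla(\nu)^{(r)} \cong \nabla((q-1)\rho+q\nu), \qquad \St \otimes \Delta(\nu)^{(r)} \cong \Delta((q-1)\rho+q\nu),
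\end{equation}
see~\cite[\S II.3.19 and \S II.10.2]{jantzen}. For $\lambda \in \bX_r$ the weight $(q-1)\rho+w_0\lambda$ is dominant. Comparing highest weights of tilting modules, we see that
\begin{equation}
\label{eqn:summand}
 \text{$\Til(\hat\lambda)$ is a direct summand of $\St \otimes \Til((q-1)\rho+w_0\lambda)$.}
\end{equation}
In particular $\Til(\hat\lambda)$ is projective over $G_r$. More generally, $\Til(\kappa)$ is projective over $G_r$ if and only if $\kappa \in (q-1)\rho+\bX^+$, see~\cite[Lemma~E.8]{jantzen}. These weights $\kappa$ are those of the form $\hat\mu+q\nu$ with $\mu \in \bX_r$ and $\nu \in \bX^+$.

\section{Multiplicity modules}
\label{sec:mult}

\subsection{An exact functor}

Let $P$ be a $G$-module which is projective over $G_r$. For a $G$-module $M$ we set
\[
 \sH_P(M) := \Hom_{G_r}(P,M)^{(-r)}.
\]
The functor $\sH_P$ is exact, and for any $G$-module $N$ we have
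\begin{equation}
\label{eqn:H-twist}
 \sH_P(M \otimes N^{(r)}) \cong \sH_P(M) \otimes N.
\end{equation}
The Lyndon--Hochschild--Serre spectral sequence~\cite[\S I.6.6]{jantzen} degenerates, and provides isomorphisms
\begin{equation}
\label{eqn:LHS}
 \Ext^i_G(N,\sH_P(M)) \cong \Ext^i_G(P \otimes N^{(r)},M) \qquad (i \geq 0).
\end{equation}

If $\mu \in \bX_r$, then $\dim \sH_P(\Sim(\mu))$ is the multiplicity of $Q(\mu)$ as a direct summand of $P_{|G_r}$. More precisely, the multiplicity of $\hQ(\mu) \otimes \bk_{q\eta}$ in $P_{|G_rT}$ is
\begin{equation}
\label{eqn:weight-mult}
 \dim \Hom_{G_rT}(P, \Sim(\mu) \otimes \bk_{q\eta}) = \dim \sH_P(\Sim(\mu))_{-\eta}.
\end{equation}
For $\lambda,\mu \in \bX_r$ we abbreviate
\[
 \sH_\lambda := \sH_{\Til(\hat\lambda)}, \qquad H_{\lambda,\mu} := \sH_\lambda(\Sim(\mu)).
\]

The three lemmas of this section are known in various forms (compare~\cite{kn,sobaje,bnps1}). We include their proofs.

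\begin{lem}
\label{lem:H-good}
If $M$ has a good filtration, then so does $\sH_\lambda(M)$.
\end{lem}

\begin{proof}
Let $\nu \in \bX^+$. By~\eqref{eqn:summand} and~\eqref{eqn:steinberg}, the module $\Til(\hat\lambda) \otimes \Delta(\nu)^{(r)}$ is a direct summand of the tensor product of a Weyl module and a tilting module. It therefore has a Weyl filtration, and~\eqref{eqn:LHS} gives $\Ext^1_G(\Delta(\nu),\sH_\lambda(M))=0$.
\end{proof}

\subsection{Triangularity and duality}

Recall the relation $\prec$ from~\S\ref{ss:intro-statement}. If $\mu \prec \lambda$ then $\height(\hat\mu)<\height(\hat\lambda)$. It follows that $\prec$ is transitive, and that we may argue by induction along it.

\begin{lem}
\label{lem:triangular}
The $G$-module $H_{\lambda,\lambda}$ is trivial of dimension $1$. If $\mu \neq \lambda$ and $H_{\lambda,\mu} \neq 0$, then $\mu \prec \lambda$.
\end{lem}

\begin{proof}
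If $-\eta$ is a weight of $H_{\lambda,\mu}$, then $\hQ(\mu) \otimes \bk_{q\eta}$ is a summand of $\Til(\hat\lambda)$ by~\eqref{eqn:weight-mult}, so that
\begin{equation}
\label{eqn:inequality}
 \hat\mu+q\eta \leq \hat\lambda.
\end{equation}
The weights of $H_{\lambda,\mu}$ are permuted by the Weyl group. So if this module is nonzero we can take $\eta$ dominant, which proves the second claim.

If $\mu=\lambda$ and $\eta$ is dominant, then~\eqref{eqn:inequality} forces $\eta=0$. Hence $0$ is the only possible weight of $H_{\lambda,\lambda}$, and $\dim H_{\lambda,\lambda}$ is the multiplicity of $\hQ(\lambda)$ in $\Til(\hat\lambda)$. This is at most $1$, because the $\hat\lambda$-weight space of $\Til(\hat\lambda)$ is a line. On the other hand, the weight $\hat\lambda$ occurs in some summand $\hQ(\mu) \otimes \bk_{q\eta}$, and for this summand we must have $\hat\mu+q\eta=\hat\lambda$. Then $\lambda-\mu \in q\bX$, so that $\mu=\lambda$ and $\eta=0$. Thus $H_{\lambda,\lambda}$ has dimension $1$, and it is trivial since $G$ is semisimple.
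\end{proof}

\begin{lem}
\label{lem:self-dual}
For $\lambda,\mu \in \bX_r$ we have ${}^\tau H_{\lambda,\mu} \cong H_{\lambda,\mu}$.
\end{lem}

\begin{proof}
Put $X:=\Til(\hat\lambda)^* \otimes \Sim(\mu)$. This $G$-module is projective over $G_r$ and satisfies ${}^\tau X \cong X$, and its module of invariants $X^{G_r}$ is $H_{\lambda,\mu}^{(r)}$. The duality takes invariants to coinvariants, so that ${}^\tau(X^{G_r}) \cong X_{G_r}$. It remains to find an isomorphism of $G$-modules $X_{G_r} \cong X^{G_r}$.

Let $\iota$ be a nonzero left integral in the finite-dimensional Hopf algebra $\Dist(G_r)$. The line $\bk\iota$ is stable under the adjoint action of $G$, and $G$ has no nontrivial character, so $\iota$ is fixed by $G$. In particular $\iota$ is central in $\Dist(G_r)$, hence it is a two-sided integral. The action of $\iota$ therefore induces a $G$-equivariant map $X_{G_r} \to X^{G_r}$. The corresponding map is bijective for the regular $\Dist(G_r)$-module, hence for every projective $G_r$-module.
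\end{proof}

\subsection{Statement}

For $\lambda \in \bX_r$ we set
\[
 \Sigma(\lambda) := \{\mu \in \bX_r \mid \mu \neq \lambda \text{ and } H_{\lambda,\mu} \neq 0\}.
\]
By Lemma~\ref{lem:triangular}, the isomorphism~\eqref{eqn:TMC} holds for $\lambda$ if and only if $\Sigma(\lambda)=\varnothing$.

By a \emph{good quotient} of $\Til(\hat\mu)$ we mean a nonzero quotient by a submodule which has a good filtration. A good quotient has a good filtration itself, by Lemma~\ref{lem:gfd}\eqref{it:gfd-quotient}. Both $\Til(\hat\mu)$ and $\nabla(\hat\mu)$ are good quotients of $\Til(\hat\mu)$, see~\cite[\S E.4]{jantzen}.

All the results of the introduction will be derived from the next theorem. It says where to look for a module without a good $(p,r)$-filtration when~\eqref{eqn:TMC} fails.

\begin{thm}
\label{thm:main}
Let $\lambda \in \bX_r$ be such that $\Sigma(\lambda) \neq \varnothing$, and let $\mu \in \Sigma(\lambda)$ be a weight for which $\gfd(H_{\lambda,\mu})$ is maximal. If $\Til(\hat\mu)_{|G_r} \cong Q(\mu)$, then no good quotient of $\Til(\hat\mu)$ has a good $(p,r)$-filtration.
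\end{thm}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The top layer of a filtration}

\begin{lem}
\label{lem:top}
Let $\mu \in \bX_r$ be such that $\Til(\hat\mu)_{|G_r} \cong Q(\mu)$, and let $Y$ be a nonzero quotient of $\Til(\hat\mu)$ which has a good $(p,r)$-filtration. Then there is an exact sequence of $G$-modules
\[
 0 \to K \to Y \to \Sim(\mu) \to 0
\]
in which $K$ has a good $(p,r)$-filtration.
\end{lem}

\begin{proof}
Let $K$ be the largest proper term of the filtration, and write $Y/K \cong \Sim(\gamma) \otimes \nabla(\nu)^{(r)}$. As a $G_r$-module, $Y/K$ is a direct sum of $\dim \nabla(\nu)$ copies of $\Sim(\gamma)$. It is also a quotient of $Q(\mu)$, whose head is $\Sim(\mu)$. Hence $\gamma=\mu$ and $\nabla(\nu)$ has dimension $1$, that is, $\nu=0$.
\end{proof}

\begin{lem}
\label{lem:bound}
Let $\lambda \in \bX_r$, and let $d$ be the maximum of the integers $\gfd(H_{\lambda,\gamma})$ for $\gamma \in \bX_r$. If $K$ has a good $(p,r)$-filtration, then $\gfd(\sH_\lambda(K)) \leq d$.
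\end{lem}

\begin{proof}
By exactness of $\sH_\lambda$ and~\eqref{eqn:H-twist}, the module $\sH_\lambda(K)$ is filtered by modules of the form $H_{\lambda,\gamma} \otimes \nabla(\nu)$. We conclude using parts~\eqref{it:gfd-ext} and~\eqref{it:gfd-tensor} of Lemma~\ref{lem:gfd}.
\end{proof}

\subsection{From summands over \texorpdfstring{$G_r$}{Gr} to summands over \texorpdfstring{$G$}{G}}

The next statement is a variant of the splitting arguments in~\cite{sobaje} and~\cite[\S 4]{bnps1}.

\begin{prop}
\label{prop:splitting}
Let $\lambda \in \bX_r$ and $\mu \in \Sigma(\lambda)$, and assume that $\Til(\hat\mu)_{|G_r} \cong Q(\mu)$. Let $\pi : \Til(\hat\mu) \to \Sim(\mu)$ be a surjection of $G$-modules. Then the surjection
\[
 \sH_\lambda(\pi) : \sH_\lambda(\Til(\hat\mu)) \to H_{\lambda,\mu}
\]
has no $G$-equivariant section.
\end{prop}

\begin{proof}
Write $P:=\Til(\hat\lambda)$, $E:=\Hom_{G_r}(P,\Sim(\mu))$ and $R:=\Til(\hat\mu) \otimes E^*$. As a $G_r$-module, $R$ is a direct sum of $\dim(E)>0$ copies of $Q(\mu)$, and
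\[
 \pi \otimes \id : R \to \Sim(\mu) \otimes E^*
\]
is the projection onto its head.

Suppose that a section exists. After twisting, it is a morphism of $G$-modules $E \to \Hom_{G_r}(P,\Til(\hat\mu))$. By adjunction it yields a morphism of $G$-modules $f : P \to R$ such that $(\pi \otimes \id) \circ f$ is the canonical map $P \to \Sim(\mu) \otimes E^*$. The latter is the projection onto the $\Sim(\mu)$-isotypic part of the head of $P_{|G_r}$, so it is surjective. Hence $f$ is surjective.

Since $R$ is projective over $G_r$, we have $P \cong R \oplus \ker(f)$ as $G_r$-modules. The multiplicity of $Q(\mu)$ is $\dim(E)$ both in $P$ and in $R$. So $\ker(f)$ is a projective $G_r$-module with no summand $Q(\mu)$, and $\Sim(\mu)$ does not occur in its $G_r$-socle.

We have ${}^\tau P \cong P$, and ${}^\tau R \cong R$ by Lemma~\ref{lem:self-dual}. Dualizing $f$ we thus obtain an injective morphism of $G$-modules $g : R \to P$. The $G_r$-socle of $g(R)$ is $\Sim(\mu)$-isotypic, so $g(R) \cap \ker(f)=0$. Therefore $f \circ g$ is an automorphism of $R$, and $R$ is a direct summand of the $G$-module $P$.

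As $P$ is indecomposable and $R \neq 0$, we deduce that $P \cong R$. This is absurd: $Q(\lambda)$ is a summand of $P_{|G_r}$ by Lemma~\ref{lem:triangular}, and $\lambda \neq \mu$.
\end{proof}

\subsection{End of the proof}

Let $\lambda$ and $\mu$ be as in Theorem~\ref{thm:main}, and set $d:=\gfd(H_{\lambda,\mu})$. This is finite by Lemma~\ref{lem:gfd}\eqref{it:gfd-finite}. For $\gamma \notin \Sigma(\lambda)$ the module $H_{\lambda,\gamma}$ is zero or trivial, so it has a good filtration. Hence $d$ is the maximum of $\gfd(H_{\lambda,\gamma})$ over all $\gamma \in \bX_r$.

Assume for a contradiction that $Y=\Til(\hat\mu)/C$ is nonzero and has a good $(p,r)$-filtration, where $C$ has a good filtration. Let $K \subset Y$ be as in Lemma~\ref{lem:top}. Applying $\sH_\lambda$ we get an exact sequence
\[
 0 \to \sH_\lambda(K) \to \sH_\lambda(Y) \to H_{\lambda,\mu} \to 0.
\]
The middle term has a good filtration by Lemma~\ref{lem:H-good}, and $\gfd(\sH_\lambda(K)) \leq d$ by Lemma~\ref{lem:bound}. Lemma~\ref{lem:gfd}\eqref{it:gfd-quotient} now gives
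\[
 d = \gfd(H_{\lambda,\mu}) \leq \max(0,d-1),
\]
so that $d=0$. Thus $\sH_\lambda(K)$ and $H_{\lambda,\mu}$ have good filtrations. By Lemma~\ref{lem:self-dual}, $H_{\lambda,\mu}$ also has a Weyl filtration.

Let $\pi$ be the composition $\Til(\hat\mu) \to Y \to \Sim(\mu)$, and let $N$ be its kernel. From the exact sequence $0 \to C \to N \to K \to 0$ and Lemma~\ref{lem:H-good}, we see that $\sH_\lambda(N)$ has a good filtration. Consequently $\Ext^1_G(H_{\lambda,\mu},\sH_\lambda(N))=0$, and the exact sequence
\[
 0 \to \sH_\lambda(N) \to \sH_\lambda(\Til(\hat\mu)) \xrightarrow{\sH_\lambda(\pi)} H_{\lambda,\mu} \to 0
\]
splits. This contradicts Proposition~\ref{prop:splitting}, and proves Theorem~\ref{thm:main}. \qed

\section{Application: the conjectures of Donkin and Humphreys--Verma}

\subsection{Proof of Theorem~\ref{thm:main-intro}}

We use induction along $\prec$. Since this relation is transitive, the hypothesis on $\lambda$ is inherited by every $\mu \prec \lambda$. We may therefore assume that $\Til(\hat\mu)_{|G_r} \cong Q(\mu)$ for all $\mu \prec \lambda$.

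Suppose that $\Sigma(\lambda) \neq \varnothing$, and choose $\mu \in \Sigma(\lambda)$ with $\gfd(H_{\lambda,\mu})$ maximal. By Lemma~\ref{lem:triangular} we have $\mu \prec \lambda$, so Theorem~\ref{thm:main} applies. It shows that neither $\nabla(\hat\mu)$ nor $\Til(\hat\mu)$ has a good $(p,r)$-filtration, contrary to the hypothesis. Hence $\Sigma(\lambda)=\varnothing$, as desired. \qed

\subsection{Tensoring with the Steinberg module}

The following result is due to Kildetoft--Nakano~\cite{kn}. It has a short proof in our notation.

\begin{prop}
\label{prop:KN}
If~\eqref{eqn:TMC} holds for all $\lambda \in \bX_r$, then {\rm (D1)} holds.
\end{prop}

\begin{proof}
Let $M$ be a module with a good $(p,r)$-filtration, and let $\mu \in \bX_r$ and $\nu \in \bX^+$. Every $H_{\mu,\gamma}$ is zero or trivial, so $\sH_\mu(M)$ has a good filtration by Lemma~\ref{lem:bound}. By~\eqref{eqn:LHS} it follows that
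\[
 \Ext^i_G(\Til(\hat\mu) \otimes \Til(\nu)^{(r)},M)=0 \qquad (i>0).
\]
The module $\Til(\hat\mu) \otimes \Til(\nu)^{(r)}$ is tilting by~\eqref{eqn:summand} and~\eqref{eqn:steinberg}, and it has $\Til(\hat\mu+q\nu)$ as a summand. By~\S\ref{ss:projective}, we conclude that $\Ext^i_G(P,M)=0$ for all $i>0$ and all tilting modules $P$ which are projective over $G_r$. This applies in particular to $P=\St \otimes \Til(\eta)$ for $\eta \in \bX^+$, so that
\[
 \Ext^i_G(\St \otimes \Delta(\eta),M) \cong \Ext^{i+1}_G \bigl( \St \otimes (\Til(\eta)/\Delta(\eta)),M \bigr) \qquad (i>0).
\]
The quotient $\Til(\eta)/\Delta(\eta)$ is filtered by modules $\Delta(\eta')$ with $\eta'<\eta$. By induction on $\height(\eta)$, the left-hand side vanishes for all $i>0$ and all $\eta$. Since $\St$ is self-dual, $\St \otimes M$ has a good filtration.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:positive}}

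Part~\eqref{it:pos-1} follows from Theorem~\ref{thm:main-intro} and Proposition~\ref{prop:KN}. The modules $\St \otimes \nabla(\hat\mu)$ have good filtrations, so (D2) implies the hypothesis of~\eqref{it:pos-1}. This proves~\eqref{it:pos-3}.

In~\eqref{it:pos-2}, existence follows from~\eqref{it:pos-1}. For uniqueness we use the argument of~\cite[Theorem~4.3.1]{bnps4}. Let $P$ be a $G$-module with $P_{|G_r} \cong Q(\lambda)$. For $\mu \in \bX_r$, the module $\sH_P(\Sim(\mu))$ is trivial of dimension $1$ if $\mu=\lambda$, and is zero otherwise. Since $\nabla(\eta)$ has a good $(p,r)$-filtration, \eqref{eqn:H-twist} shows that $\sH_P(\nabla(\eta))$ has a good filtration. By~\eqref{eqn:LHS} we get
\[
 \Ext^1_G(P,\nabla(\eta)) \cong \Ext^1_G(\Delta(0),\sH_P(\nabla(\eta)))=0
\]
for all $\eta \in \bX^+$, so $P$ has a Weyl filtration. The same applies to ${}^\tau P$, which also restricts to $Q(\lambda)$. Hence $P$ is an indecomposable tilting module. By~\eqref{eqn:weight-mult} its restriction to $G_rT$ is $\hQ(\lambda)$, so its highest weight is $\hat\lambda$, and $P \cong \Til(\hat\lambda)$. \qed

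\subsection{Proof of Corollary~\ref{cor:negative}}

By assumption and Lemma~\ref{lem:triangular}, there is a $p$-restricted weight $\gamma$ such that $M:=\Til(2(p-1)\rho+w_0\gamma)$ is decomposable over $G_1$. Let $r \geq 1$, and consider
\[
 \lambda_0 := (p^{r-1}-1)\rho+p^{r-1}\gamma \in \bX_r, \qquad P := \Sim((p^{r-1}-1)\rho) \otimes M^{(r-1)}.
\]
The module $P$ is tilting, by~\eqref{eqn:steinberg} for $r-1$ in place of $r$. Its first tensor factor is simple over $G_{r-1}$, so $P$ has the same endomorphism algebra over $G$ as $M$, and is indecomposable. Its highest weight is
\[
 (p^{r-1}-1)\rho + p^{r-1} \bigl( 2(p-1)\rho+w_0\gamma \bigr) = \hat\lambda_0.
\]
Thus $P \cong \Til(\hat\lambda_0)$. Since $M^{(r-1)}$ is decomposable over $G_r$, so is $P$, and $\Sigma(\lambda_0) \neq \varnothing$.

Now let $\lambda \in \bX_r$ be minimal for $\prec$ among the weights with $\Sigma(\lambda) \neq \varnothing$, and let $\mu \in \Sigma(\lambda)$ be such that $\gfd(H_{\lambda,\mu})$ is maximal. We have $\mu \prec \lambda$ by Lemma~\ref{lem:triangular}, so that $\Til(\hat\mu)_{|G_r} \cong Q(\mu)$ by minimality. By Theorem~\ref{thm:main}, neither $\nabla(\hat\mu)$ nor $\Til(\hat\mu)$ has a good $(p,r)$-filtration. \qed

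\end{document}
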